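\documentclass[aps,preprint]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\tw}{\widetilde{\omega}}

\begin{document}

\title{Exact phase diagram of the rotating BTZ black hole in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In this paper, we find the classical Gibbs free energy of pure three-dimensional gravity in a rotating cavity. The minimum is taken over all smooth flat walls embedded in AdS$_3$ or in a BTZ exterior, without any assumption of symmetry or convexity. We prove two energy inequalities for such walls and an identity that expresses the volume of the cavity through its charges. They imply the sharp bound $|J|<2r_B^2/l$, and they show that no deformation of the wall lowers the free energy of the black hole. Thermal AdS$_3$ behaves differently. When the velocity $\omega r_B$ of the heat bath exceeds $(\sqrt{l^2+r_B^2}-l)/r_B$, there are exact horizonless solutions with a non-circular wall and a lower free energy. They give rise to a fourth phase, which covers the triple point of the known three-phase diagram. All coexistence curves are obtained in closed form. The new diagram has two triple points and a reentrant transition, and the temperature at which a black hole forms stays between two positive values for every angular velocity.

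\end{abstract}

\maketitle

\section{Introduction}

A black hole can reach equilibrium with a heat bath once it is confined, either by a negative cosmological constant \cite{HP} or by a wall with a prescribed metric \cite{York,BY}. For the BTZ black hole \cite{BTZ,BHTZ}, the thermodynamics at a finite wall goes back to Brown, Creighton and Mann \cite{BCM}, and it attracted new interest through the relation to the $T\bar T$ deformation \cite{SZ,CNST,MMV,GM}. Huang and Tao \cite{HT} proved that the non-extreme rotating black hole in a cavity is locally stable within the BTZ family, and they drew its grand canonical phase diagram. The diagram contains thermal AdS$_3$, the black hole and a limiting state in which the horizon merges with the wall, and these phases meet at one triple point. Further matter sources have since been included, again with circular symmetry \cite{Rbah}. For the opposite sign of the $T\bar T$ coupling, a two-phase diagram was derived from a sparseness condition \cite{ASY}.

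A Dirichlet condition fixes the intrinsic metric of the wall, but it does not fix how the wall sits in spacetime. The different embeddings are the finite-cutoff version of the boundary gravitons of Brown and Henneaux \cite{BH}. Without a cavity, their energy is known to be bounded below on the AdS$_3$ and BTZ orbits \cite{GL,BO}. In a cavity, they were studied perturbatively by Kraus, Monten and Myers \cite{KMM}, who compared the result with the $T\bar T$ spectrum and pointed out that this spectrum is unbounded below. Related recent work concerns solitons at a finite cutoff \cite{Adami}, undulating walls with conformal boundary conditions \cite{AM}, and BPS bounds for spinorial quasilocal charges \cite{MRS}. This leaves two questions for the cavity. Does the free energy have a lower bound once the wall may take any shape? If it does, do the circular states still dominate?

We show that the lower bound exists, and that circular states fail to dominate in a large part of the phase diagram. Two of our tools come from surface theory. A flat timelike surface in AdS$_3$ is a product of two curves in $SL(2,\mathbb{R})$ \cite{LMP}, and the Hopf cylinders \cite{Pinkall,BFLM} are its simplest examples. The step that controls the angular momentum is a volume identity, related to the Polyakov--Wiegmann formula \cite{PW}.

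The paper is arranged in the following way. Section \ref{ST} defines the ensemble, states the bounds obeyed by every wall, and constructs the horizonless solutions that saturate them. Section \ref{PT} gives the free energy and the phase diagram, and section \ref{CD} discusses the results. The periodicity of the wall, the energy inequalities and the volume identity are proved in appendices \ref{PW}, \ref{EI} and \ref{VI}, respectively.

\section{Cavity Solutions and Thermodynamics}\label{ST}

In this section, we specify the states of the cavity and find which values their charges can take. We use the normalization of \cite{HT}, in which $8\pi G_N=\pi$, and we set the AdS radius $l=1$ except where it is displayed.

\subsection{Grand Canonical Ensemble}

The bulk metric is
\begin{equation}
	ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left(d\phi-\frac{j}{2r^2}dt\right)^2,\qquad f=r^2-M+\frac{j^2}{4r^2}.\label{metric}
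\end{equation}
For a black hole, $M=r_+^2+r_-^2$ and $j=2r_+r_-$ with $|r_-|\le r_+$, and the entropy is $S=4\pi r_+$. Global AdS$_3$ has $M=-1$, $j=0$ and $S=0$. It is included in our formulas by the formal values $r_+=0$ and $r_-=-i$.

A \emph{state} of the cavity is a connected open region of global AdS$_3$, or of the exterior $r>r_+$ of a black hole, with the following two properties.
\begin{itemize}
	\item Its boundary, the wall, is a smooth embedded timelike surface isometric to the cylinder
	\begin{equation}
		ds_B^2=-d\tau^2+dx^2,\qquad \tau\in\mathbb{R},\qquad x\sim x+2\pi r_B.\label{wall}
	\end{equation}
	\item Its section at $t=0$ is a disc in AdS$_3$, or an annulus adjacent to the horizon in the black hole case, bounded on the outside by one simple closed curve.
\end{itemize}
The surface $r=r_B$ will be called the round wall. A general wall depends on both $t$ and $\phi$.

Let $n=\partial_\tau$ be future directed, let $e=\partial_x$, and let $\nu$ be the outward unit normal. We orient $x$ as on the round wall, where it increases with $\phi$. The extrinsic curvature $B(Y,Y')=\langle\nabla_Y\nu,Y'\rangle$ has the components
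\begin{equation}
	k=B(e,e),\qquad \alpha=B(n,e),\qquad \beta=B(n,n).
\end{equation}
No sign condition is imposed on them. The Brown--York energy and angular momentum \cite{BY} are
\begin{equation}
	E=2(r_B-\kappa),\qquad J=2r_Bp,\qquad \kappa\equiv\frac{1}{2\pi}\oint k\,dx,\qquad p\equiv\frac{1}{2\pi}\oint\alpha\,dx,\label{charges}
\end{equation}
where the integrals are taken at fixed $\tau$. They are conserved by the Codazzi equation. The round wall has $\kappa=\sqrt{f(r_B)}$ and $J=j$, as in \cite{HT}. For other walls $J$ and $j$ need not agree, since the wall itself carries angular momentum.

At leading order in $G_N$, the Gibbs free energy at temperature $T$ and angular velocity $\omega$ is
\begin{equation}
	G(T,\omega)=\inf_{\text{states}}\left(E-TS-\omega J\right).\label{gibbs}
\end{equation}
If only round walls are admitted, this gives the phase diagram of \cite{HT}, where the merger state appears as an infimum on the edge of the allowed region.

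\subsection{Bounds on the Charges}

We identify AdS$_3$ with the universal cover of $SL(2,\mathbb{R})$, whose metric is $\frac12\mathrm{tr}(X^{-1}dX)^2$. The universal cover of a BTZ exterior is an open subset of this group \cite{BHTZ}. Define
\begin{equation}
	\Gamma_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
	\Gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
	\Gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
so that $\Gamma_0\Gamma_1=\Gamma_2$, $\Gamma_0\Gamma_2=-\Gamma_1$ and $\Gamma_1\Gamma_2=-\Gamma_0$. Left and right multiplications act transitively on oriented and time-oriented orthonormal frames. With a suitable orientation of the identification, a point of the wall and its frame can therefore be written as
\begin{equation}
	X=ab^{-1},\qquad n=-a\Gamma_0b^{-1},\qquad e=a\Gamma_1b^{-1},\qquad \nu=-a\Gamma_2b^{-1},\label{frame}
\end{equation}
where $a$ and $b$ are smooth group-valued functions on the universal cover of the wall.

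From $dX=n\,d\tau+e\,dx$ we get $a^{-1}da-b^{-1}db=-\Gamma_0d\tau+\Gamma_1dx$. The covariant derivative of $a\Gamma_\mu b^{-1}$ is $\frac12a[a^{-1}da+b^{-1}db,\Gamma_\mu]b^{-1}$. Comparing it with $\langle\nabla n,e\rangle=0$ and $\nabla\nu=(k\,dx+\alpha\,d\tau)e-(\alpha\,dx+\beta\,d\tau)n$ gives
\begin{equation}
	a^{-1}da=\frac12\left(\Gamma_0\,dK_++\Gamma_1\,dA_+\right),\qquad b^{-1}db=\frac12\left(\Gamma_0\,dK_-+\Gamma_1\,dA_-\right),\label{ab}
\end{equation}
with
\begin{equation}
	dK_\pm=k\,dx+(\alpha\mp1)\,d\tau,\qquad dA_\pm=(\alpha\pm1)\,dx+\beta\,d\tau.\label{KA}
\end{equation}
The Maurer--Cartan equation says that these four forms are closed, which justifies the notation, and that $dK_\pm\wedge dA_\pm=0$. On going once around the wall, the increments are
\begin{equation}
	\Delta K_\pm=2\pi\kappa,\qquad \Delta A_\pm=2\pi(p\pm r_B).\label{incr}
\end{equation}

In appendix \ref{PW}, we show that every wall has $\kappa>0$ and is invariant under $(t,\phi)\to(t+\pi,\phi+\pi)$. Let $\mathcal{V}>0$ be the spacetime volume of the cavity between $t=0$ and $t=\pi$, counted outside the horizon if there is one. In appendices \ref{EI} and \ref{VI}, we prove that \emph{every state satisfies}
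\begin{align}
	(r_B\pm p)^2&\ge\kappa^2+M\pm j,\label{ineq}\\
	\kappa^2+r_B^2-p^2&=r_+^2-r_-^2+\frac{2\mathcal{V}}{\pi^2}.\label{vol}
\end{align}
The round wall saturates both inequalities in Eq. (\ref{ineq}). Its volume is $\mathcal{V}=\pi^2(r_B^2-r_+^2)$, which agrees with Eq. (\ref{vol}).

The inequalities alone leave $p$ unbounded. The positivity of the volume supplies the missing information. In AdS$_3$ we have
\begin{equation}
	(r_B-|p|)^2\ge\kappa^2-1>p^2-r_B^2,
\end{equation}
which gives $|p|<r_B$. For a black hole, $M\pm j=(r_+\pm r_-)^2$. If $|p|\ge r_B$, multiplying the two inequalities and using the Cauchy--Schwarz inequality would give $p^2-r_B^2\ge\kappa^2+r_+^2-r_-^2$, in conflict with $\mathcal{V}>0$. Hence all states obey
\begin{equation}
	|p|<r_B,\qquad\text{that is,}\qquad |J|<\frac{2r_B^2}{l}.\label{Jbound}
\end{equation}
The signs of $r_B\pm p$ are now fixed, and Eq. (\ref{ineq}) becomes
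\begin{align}
	\kappa&\le\sqrt{1+(r_B-|p|)^2}&&\text{without a horizon},\label{adsbound}\\
	r_B\pm p&\ge\sqrt{\kappa^2+(r_+\pm r_-)^2}&&\text{for a black hole}.\label{bhbound}
\end{align}
Adding the two inequalities in Eq. (\ref{bhbound}) shows that $r_+<r_B$ for a wall of any shape.

\subsection{Rotating Walls without a Horizon}\label{Hopf}

We now show that Eq. (\ref{adsbound}) is saturated for every allowed $J$. With $\bar\phi=\phi-t$, the metric of AdS$_3$ reads
\begin{equation}
	ds^2=-\left(dt-r^2d\bar\phi\right)^2+\frac{dr^2}{1+r^2}+r^2(1+r^2)\,d\bar\phi^2.
\end{equation}
The last two terms describe a hyperbolic plane of curvature $-4$, whose area form is $\frac12d(r^2d\bar\phi)$. In this plane take any smooth simple closed curve, with counterclockwise arclength $s$, geodesic curvature $k_g$, length $\ell$ and enclosed area $\mathcal{A}$. Let the cavity consist of all points that lie over the interior of the curve. Its wall is a Hopf cylinder, and it rotates rigidly.

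On the wall, the form $d\bar t=dt-r^2d\bar\phi$ is closed. The induced metric is $-d\bar t^{\,2}+ds^2$, with the identification $(\bar t,s)\sim(\bar t-2\mathcal{A},s+\ell)$. The isoperimetric inequality $\ell^2\ge4\pi\mathcal{A}+4\mathcal{A}^2$ allows us to define $\delta>0$ by $\tanh\delta=2\mathcal{A}/\ell$. The boost
\begin{equation}
	\tau=\bar t\cosh\delta+s\sinh\delta,\qquad x=s\cosh\delta+\bar t\sinh\delta
\end{equation}
then brings the metric to the form (\ref{wall}), with
\begin{equation}
	\ell=2\pi r_B\cosh\delta,\qquad \mathcal{A}=\pi r_B\sinh\delta.
\end{equation}
The isoperimetric inequality becomes $\sinh\delta\le r_B$. A curve of given area can have any length that this inequality allows, so every value $0<\sinh\delta\le r_B$ occurs at a given $r_B$.

The orbits of the unit Killing vector $\partial_{\bar t}=\partial_t+\partial_\phi$ are geodesics, so $B(\partial_{\bar t},\partial_{\bar t})=0$. The vector $\partial_s$ is the horizontal lift of the tangent of the curve, so $B(\partial_s,\partial_s)=k_g$. The Gauss equation gives $B(\partial_{\bar t},\partial_s)^2=1$, and the sign is positive by continuity from the round wall. After the boost,
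\begin{equation}
	k=(k_g-2\tanh\delta)\cosh^2\delta,\qquad \alpha=1-k\tanh\delta.
\end{equation}
At fixed $\tau$ we have $dx=ds/\cosh\delta$, and the Gauss--Bonnet theorem gives $\oint k_g\,ds=2\pi+4\mathcal{A}$. Therefore
\begin{equation}
	\kappa=\cosh\delta,\qquad p=r_B-\sinh\delta,\label{hopf}
\end{equation}
which is equality in Eq. (\ref{adsbound}). Negative $J$ is obtained by reflection. The angular momentum is the isoperimetric deficit of the curve, $J=(\ell^2-4\pi\mathcal{A}-4\mathcal{A}^2)/2\pi^2$. The volume is $\mathcal{V}=\pi\mathcal{A}$, again in agreement with Eq. (\ref{vol}).

At $\sinh\delta=r_B$ the curve is a circle, and we recover the round wall in AdS$_3$. As $\delta\to0$ the enclosed area shrinks to zero at finite length. For instance, the curve may fold onto a geodesic segment traversed twice. We call this limit the F state. Its charges are
\begin{equation}
	E_F=2r_B-2,\qquad J_F=2r_B^2,\qquad S_F=0.
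\end{equation}
Like the merger state of \cite{HT}, it is approached by smooth states but is not itself smooth.

The relation between $E$ and $J$ in Eq. (\ref{hopf}) coincides with the $T\bar T$ formula for purely right-moving descendants of the vacuum, Eq. (1.2) of \cite{KMM}. That formula continues to $p>r_B$, where the energy decreases without bound. Eq. (\ref{vol}) would assign the negative volume $\mathcal{V}=\pi^2r_B(r_B-p)$ to such states, so they do not describe cavities.

\section{Phase Transitions}\label{PT}

With the allowed charges known, the minimization in Eq. (\ref{gibbs}) can be done exactly. We introduce the dimensionless quantities
\begin{equation}
	R\equiv\frac{r_B}{l},\qquad \tw\equiv\omega r_B,\qquad \theta\equiv2\pi Tr_B,
\end{equation}
and take $\tw\ge0$ by reflection symmetry. In the notation of \cite{HT}, $R=1/\widetilde{l}$ and $\theta=2\pi\widetilde{T}$. For any state,
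\begin{equation}
	E-TS-\omega J=2(R-g),\qquad g\equiv\kappa+\tw p+\frac{\theta r_+}{R},
\end{equation}
so the task is to maximize $g$. We treat the horizonless states and the black holes in turn.

\subsection{Horizonless Cavity}

By Eqs. (\ref{Jbound}), (\ref{adsbound}) and (\ref{hopf}), the largest $g$ at a given $p\in[0,R)$ is
\begin{equation}
	g_0(p)=\sqrt{1+(R-p)^2}+\tw p,
\end{equation}
and a negative $p$ does no better than $|p|$. The function $g_0$ is convex, so its supremum is the larger of the two endpoint values
\begin{equation}
	g_{AdS}=\sqrt{1+R^2},\qquad g_F=1+\tw R.
\end{equation}
They are equal at
\begin{equation}
	\tw_1=\frac{\sqrt{1+R^2}-1}{R}.
\end{equation}
For $\tw>\tw_1$, the smooth walls of section \ref{Hopf} with small $\delta$ have a lower free energy than thermal AdS$_3$.

The slope of $g_0$ at $p=0$ changes sign at
\begin{equation}
	\tw_3=\frac{R}{\sqrt{1+R^2}}.
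\end{equation}
For $\tw>\tw_3$, arbitrarily small deformations of the round wall lower the free energy. This threshold can also be read off from the energy of a single boundary graviton in \cite{KMM}. For $\tw_1<\tw<\tw_3$, thermal AdS$_3$ is metastable. Any continuous path of horizonless states that leads from it to a lower free energy must cross the value of $p$ where $g_0$ is smallest. The least barrier is reached at $\tanh\delta=\tw$, where the wall corotates with the heat bath, and its height is
\begin{equation}
	\Delta G=2\left(\sqrt{1+R^2}-\tw R-\sqrt{1-\tw^2}\right).
\end{equation}

\subsection{Rotating BTZ Black Hole}

Put $y=\theta/R$, and choose a number $\lambda\ge y+\tw$. Eq. (\ref{bhbound}) and the Cauchy--Schwarz inequality give
\begin{equation}
	(\lambda\mp\tw)(R\pm p)\ge\kappa\sqrt{(\lambda\mp\tw)^2-y^2}+y\,(r_+\pm r_-).
\end{equation}
Taking the average of the two signs, we find
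\begin{equation}
	g\le\lambda R+\kappa\,(1-c),\qquad c\equiv\frac12\sqrt{(\lambda-\tw)^2-y^2}+\frac12\sqrt{(\lambda+\tw)^2-y^2}.
\end{equation}
Since $\kappa>0$, every $\lambda$ with $c\ge1$ yields the bound $g\le\lambda R$. There are two cases.
\begin{itemize}
	\item If $\tw\theta<R(1-\tw^2)$, we choose $\lambda^2=1+y^2/(1-\tw^2)$. Then $(\lambda\mp\tw)^2-y^2=(1\mp\tw\lambda)^2$ and $\tw\lambda<1$, so $\lambda\ge y+\tw$ and $c=1$. Thus
	\begin{equation}
		g\le g_{BH}\equiv\sqrt{R^2+\frac{\theta^2}{1-\tw^2}}.
	\end{equation}
	Equality holds for the round wall around the black hole with
	\begin{equation}
		r_+=\frac{R\,\theta}{(1-\tw^2)\,g_{BH}},\qquad r_-=\frac{\tw\,\theta}{1-\tw^2}.
	\end{equation}
	Indeed, this solution has $r_-\le r_+<R$, $p=r_+r_-/R$ and $\kappa=(R^2-r_-^2)/g_{BH}$.
	\item If $\tw\theta\ge R(1-\tw^2)$, we choose $\lambda=y+\tw$. Then $c=\sqrt{\tw^2+\tw y}\ge1$, and
	\begin{equation}
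		g\le g_M\equiv\theta+\tw R.
	\end{equation}
	This value is approached by round walls with $r_-=r_+\to R$, which is the merger state of \cite{HT}, denoted by M.
\end{itemize}
The round black hole and its merger limit are therefore global minima of the free energy among all black hole states. This extends the local stability found in \cite{HT} to finite and non-circular deformations.

\subsection{Phase Diagram}

Let $g_\bullet$ stand for $g_{BH}$ when $\tw\theta<R(1-\tw^2)$ and for $g_M$ otherwise. Combining the two sectors gives our main result, which holds for all $T>0$ and $\omega\ge0$:
\begin{equation}
	G=2R-2\max\left\{\sqrt{1+R^2},\ 1+\tw R,\ g_\bullet\right\}.\label{main}
\end{equation}
The four phases are listed in TABLE \ref{phases}.

\begin{table}[ht]
	\caption{The phases of the rotating cavity. The free energy of each phase is $2(R-g)$.}
	\label{phases}
	\begin{ruledtabular}
		\begin{tabular}{lccc}
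			Phase & $g$ & $S$ & $J$\\
			\hline
			Thermal AdS & $\sqrt{1+R^2}$ & $0$ & $0$\\
			F & $1+\tw R$ & $0$ & $2r_B^2/l$\\
			BH & $\sqrt{R^2+\theta^2/(1-\tw^2)}$ & $4\pi r_+$ & $2r_+r_-/l$\\
			M & $\theta+\tw R$ & $4\pi r_B$ & $2r_B^2/l$
		\end{tabular}
	\end{ruledtabular}
\end{table}

One more velocity enters the phase boundaries,
\begin{equation}
	\tw_2=\frac{\sqrt{1+4R^2}-1}{2R}.
\end{equation}
The decreasing function $R(1-\tw^2)/\tw$ takes the values $2$, $1$ and $1/\sqrt{1+R^2}$ at $\tw_1$, $\tw_2$ and $\tw_3$. Hence $\tw_1<\tw_2<\tw_3<1$ for every cavity.

The function $g_\bullet$ is continuous and strictly increasing in $\theta$, and at $\theta=0$ it lies below $\max\{g_{AdS},g_F\}$. So for each $\tw$ there is exactly one temperature at which a horizon appears. Solving $g_{BH}=g_{AdS}$, $g_{BH}=g_F$ and $g_M=g_F$ in turn, we obtain
\begin{equation}
	2\pi r_BT_c=\theta_c=
	\begin{cases}
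		\sqrt{1-\tw^2}, & 0\le\tw\le\tw_1,\\[2pt]
		\sqrt{1-\left[R(1-\tw^2)-\tw\right]^2}, & \tw_1\le\tw\le\tw_2,\\[2pt]
		1, & \tw\ge\tw_2.
	\end{cases}\label{Tc}
\end{equation}
The correct branch of $g_\bullet$ has been used in each range. For $\tw<\tw_2$ we have $\tw\theta_c\le\tw<R(1-\tw^2)$, and for $\tw\ge\tw_2$ we have $\tw\theta_c=\tw\ge R(1-\tw^2)$.

As the temperature rises, the cavity passes through the following phases.
\begin{itemize}
	\item For $0<\tw<\tw_1$, the sequence is Thermal AdS, BH, M.
	\item For $\tw_1<\tw<\tw_2$, the sequence is F, BH, M.
	\item For $\tw>\tw_2$, the sequence is F, M.
\end{itemize}
The entropy jumps across the curve (\ref{Tc}). The angular momentum jumps across the segment $\tw=\tw_1$, $\theta<\theta_c$, which separates Thermal AdS from F. These transitions are of first order. The boundary between BH and M is $\theta=R(1-\tw^2)/\tw$ with $\tw<\tw_2$. There $S$ and $J$ are continuous while the heat capacity drops to zero, so this transition is of second order.

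Three phases meet at each of the two points
\begin{equation}
	(\tw,\theta)=\left(\tw_1,\sqrt{1-\tw_1^2}\right)\quad\text{and}\quad(\tw,\theta)=(\tw_2,1).
\end{equation}
The first joins Thermal AdS, F and BH. The second joins F, BH and M, and it is where the second-order curve ends. The triple point of \cite{HT} lies at $(\tw_3,1/\sqrt{1+R^2})$, which is in the interior of the F phase. In particular, Thermal AdS and M never coexist in equilibrium.

The transition temperature (\ref{Tc}) decreases up to $\tw_1$ and then increases up to $\tw_2$. Consequently,
\begin{equation}
	\frac{\sqrt{1-\tw_1^2}}{2\pi r_B}\le T_c\le\frac{1}{2\pi r_B}\qquad\text{for all }\omega.
\end{equation}
With round walls only, $T_c$ would fall to zero at $\tw=\sqrt{1+R^2}/R$. At a fixed temperature with $\sqrt{1-\tw_1^2}<\theta<1$, increasing $\omega$ takes the cavity from Thermal AdS to BH and then to F. The horizon appears and disappears again, which is a reentrant transition.

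As an example, for $r_B=l$ the three velocities are $\tw_1=\sqrt2-1$, $\tw_2=(\sqrt5-1)/2$ and $\tw_3=1/\sqrt2$. Of the two values plotted for this cavity in \cite{HT}, the result at $\tw=0.40$ is unchanged. At $\tw=0.80$, the transition from Thermal AdS to M at $\theta=\sqrt2-0.8$ is replaced by a transition from F to M at $\theta=1$.

\section{Conclusion and Discussion}\label{CD}

We minimized the Gibbs free energy of a rotating cavity over all smooth flat walls in AdS$_3$ and in BTZ exteriors. The energy inequalities (\ref{ineq}) and the volume identity (\ref{vol}) bound the free energy from below at every temperature and angular velocity, and explicit solutions attain or approach the bound. The result is Eq. (\ref{main}). For $\tw\le\tw_1$, it proves that the phase diagram of \cite{HT} remains correct when all boundary gravitons are included. For $\tw>\tw_1$, the low-temperature phase is the F state, and the diagram changes qualitatively.

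The new phase is an effect of the finite wall. For a large cavity, $\tw_1\simeq1-l/r_B$, so the F phase is pushed to the limiting velocity and the usual Hawking--Page curve is recovered. For a small cavity, $\tw_1\simeq r_B/2l$, and a slow rotation is enough to remove thermal AdS$_3$.

Our analysis has three limitations. It is classical, so it neglects the subleading entropy of the boundary gravitons and any quantum effects near the singular limits F and M. It admits only walls that are smooth and embedded for all time, which is needed for the volume identity and hence for the bound on $J$. Finally, it concerns pure gravity. With a Maxwell field the bulk is no longer locally AdS$_3$, and we make no claim about the charged phase diagram of \cite{HT}.

\appendix

\section{Periodicity of the Wall}\label{PW}

In this appendix, we separate the wall into two curves and show that it is periodic in time.

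\subsection{Global coordinates}

Put $Z_\pm=(K_\pm,A_\pm)$. By Eq. (\ref{KA}), we may choose the integration constants so that
\begin{equation}
	Z_+-Z_-=(-2\tau,2x).\label{diff}
\end{equation}
Each $dZ_\pm$ has rank at most one, because $dK_\pm\wedge dA_\pm=0$, while their difference has rank two. So each has rank exactly one, and their images are different lines.

On the universal cover of the wall, write $dZ_\pm=\gamma_\pm\sigma_\pm$, where $\gamma_\pm$ are Euclidean unit vectors and $\sigma_\pm$ are independent one-forms. Taking the scalar product of $d\gamma_\pm\wedge\sigma_\pm+\gamma_\pm d\sigma_\pm=0$ with $\gamma_\pm$ gives $d\sigma_\pm=0$. Hence $\sigma_+=du$ and $\sigma_-=dv$ for some functions $u$ and $v$. By Eq. (\ref{diff}), $du^2+dv^2\ge2(d\tau^2+dx^2)$, so the flat metric $du^2+dv^2$ is complete. A local isometry from a complete manifold is a covering map, and thus $(u,v)$ are global coordinates that range over $\mathbb{R}^2$. It follows that
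\begin{equation}
	Z_+=Z_+(u),\qquad Z_-=Z_-(v),\qquad X=a(u)\,b(v)^{-1}.
\end{equation}

Let $\mathcal{S}_+$ and $\mathcal{S}_-$ be the sets of lines spanned by $Z_+'(u)$ and by $Z_-'(v)$. Since $u$ and $v$ vary independently, \emph{$\mathcal{S}_+$ and $\mathcal{S}_-$ are disjoint}. Each $\gamma_\pm$ therefore stays in an open half-plane, and it cannot change sign under $x\to x+2\pi r_B$. This shift is thus a translation $(u,v)\to(u+U,v+V)$.

\subsection{Holonomies}

The curve in which the wall meets the slice $t=0$ is spacelike. It is therefore a graph $\tau=\tau(x)$, and it can be deformed to $\tau=0$ through spacelike graphs. Along this curve, we can also boost the two normals into the normal of the slice and the outward normal within the slice. The curve can then be deformed within the slice to a circle. Hence the loop of frames $(n,e,\nu)$ at $\tau=0$ is homotopic to that of a round wall. In the universal cover of $SL(2,\mathbb{R})$, we thus have
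\begin{equation}
	a(u+U)=D_+a(u),\qquad b(v+V)=D_-b(v),\label{hol}
\end{equation}
where $D_\pm$ are the same as for a round wall in the same spacetime.

For a round wall the coefficients in Eq. (\ref{KA}) are constant. So $D_\pm$ is conjugate to $\exp\pi\left[\kappa\Gamma_0+(p\pm r_B)\Gamma_1\right]$, with $\kappa=\sqrt{f(r_B)}$ and $p=j/2r_B$, for which $(p\pm r_B)^2-\kappa^2=M\pm j$. In AdS$_3$, both $D_\pm$ equal the central element $\exp(\pi\Gamma_0)$. For a black hole, $D_\pm$ lies on a hyperbolic or parabolic one-parameter subgroup, and its eigenvalues are $e^{\pi\sqrt{M\pm j}}$ and $e^{-\pi\sqrt{M\pm j}}$.

On the round wall, the generators of $X\to D_+X$ and of $X\to XD_-^{-1}$ are the vectors
\begin{equation}
	\pi\left[\mp\kappa\,n+(r_B\pm p)\,e\right]=\pi(\partial_\phi\mp\partial_t).
\end{equation}
Killing fields that agree on a surface agree everywhere. For a general wall, Eq. (\ref{hol}) then shows that each shift separately acts as an isometry:
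\begin{equation}
	\begin{aligned}
		u\to u+U&:\quad(t,\phi)\to(t-\pi,\phi+\pi),\\
		v\to v+V&:\quad(t,\phi)\to(t+\pi,\phi+\pi).
	\end{aligned}\label{shifts}
\end{equation}
In particular $U,V\neq0$, and we choose the signs of $u$ and $v$ so that $U,V>0$. The derivatives $Z_\pm'$ are periodic, so the sets $\mathcal{S}_\pm$ are compact.

Modulo the isometries (\ref{shifts}), the wall is an embedded torus, which is covered once by the cell $[0,U]\times[0,V]$. The wall thus stays in a compact range of $r$. The cavity is the side of the wall that does not contain large $r$, so it is invariant as well, and its quotient has the volume $\mathcal{V}$.

\subsection{$\kappa>0$}

From Eq. (\ref{diff}), $d\tau\wedge dx=\mathcal{J}\,du\wedge dv$, where
\begin{equation}
	\mathcal{J}=\frac14\left(K_+'A_-'-A_+'K_-'\right)\neq0.
\end{equation}
By Eq. (\ref{incr}), the integral of $\mathcal{J}$ over the cell is $-2\pi^2\kappa r_B$, so $\kappa\neq0$. The shift $v\to v+V$ changes $\tau$ by $\pi\kappa$ and changes $t$ by $\pi$. After sufficiently many shifts, a point and its image can be joined by a timelike curve on the cylinder (\ref{wall}). Both $\tau$ and $t$ increase along future-directed timelike curves. Therefore $\kappa>0$ and $\mathcal{J}<0$.

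\section{Proof of the Energy Inequalities}\label{EI}

By Eq. (\ref{incr}), the inequalities (\ref{ineq}) are equivalent to
\begin{equation}
	(\Delta A_\pm)^2-(\Delta K_\pm)^2\ge4\pi^2(M\pm j).\label{goal}
\end{equation}
Multiplying $a$ and $b$ on the right by a constant $\exp(s\Gamma_2)$ preserves $X$ and $D_\pm$, and it applies a Lorentz boost to $(K_\pm,A_\pm)$. The left side of Eq. (\ref{goal}) is invariant under this boost. We call a line timelike if $|dK|>|dA|$ on it, and spacelike if $|dK|<|dA|$. We write the argument for $a$ and drop the subscript, since the argument for $b$ is the same.

For a constant real row vector $\psi_0$, put $\psi=\psi_0a=|\psi|(\cos\vartheta,\sin\vartheta)$. Eq. (\ref{ab}) gives
\begin{equation}
	2\,d\psi_1=\psi_2\,dK+\psi_1\,dA,\qquad 2\,d\psi_2=-\psi_1\,dK-\psi_2\,dA,\qquad 2\,d\vartheta=-dK-\sin2\vartheta\,dA.\label{pruefer}
\end{equation}

\subsection{Horizonless cavity}

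Since $D_+=\exp(\pi\Gamma_0)$, the angle $\vartheta$ changes by $-\pi$ in each period, for every $\psi_0$. Suppose that $\mathcal{S}_+$ contained no timelike line. Then $|K'|\le|A'|$ and $A'\neq0$. By Eq. (\ref{pruefer}), the interval $[-\pi/4,\pi/4]$ would trap $\vartheta$ if $A'>0$, and the interval $[\pi/4,3\pi/4]$ would trap it if $A'<0$. This is a contradiction.

So both $\mathcal{S}_+$ and $\mathcal{S}_-$ meet the connected set of timelike lines. As they are closed and disjoint, some timelike line belongs to neither. We boost it to the line $dA=0$, after which $A'$ never vanishes.

Now use the Iwasawa decomposition
\begin{equation}
	a=\begin{pmatrix}\sqrt\eta&\xi/\sqrt\eta\\0&1/\sqrt\eta\end{pmatrix}\exp(\zeta\Gamma_0).
\end{equation}
Over one period, $\xi+i\eta$ traces a closed curve in the hyperbolic upper half-plane, and $\zeta$ increases by $\pi$. Comparing $a^{-1}da$ with Eq. (\ref{ab}) yields
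\begin{equation}
	dK=2\,d\zeta-\frac{d\xi}{\eta},\qquad |dA|=\frac{\sqrt{d\xi^2+d\eta^2}}{\eta}.
\end{equation}
Because $A'$ has a fixed sign, $|\Delta A|$ is the length of this curve. Also $\Delta K=2\pi-\Sigma$, where $\Sigma=\oint d\xi/\eta$ is the signed area that it encloses.

The isoperimetric inequality for curvature $-1$ states that a simple closed curve enclosing an area $|\Sigma|$ has length at least $\sqrt{4\pi|\Sigma|+\Sigma^2}$ \cite{Osserman}. It also holds with the signed area for curves that intersect themselves. To see this, approximate the curve by a polygon, split the polygon into simple loops, and note that the lower bound is an increasing and subadditive function of $|\Sigma|$. Therefore
\begin{equation}
	(\Delta K)^2\le(2\pi+|\Sigma|)^2\le4\pi^2+(\Delta A)^2,
\end{equation}
which is Eq. (\ref{goal}) with $M=-1$ and $j=0$.

\subsection{Black hole}

Take $\psi_0$ to be a left eigenvector of the one-parameter subgroup that contains $D_+$. Eq. (\ref{hol}) holds in the universal cover, so $\vartheta$ is periodic as a real function. The vector $\psi$ is multiplied by $e^{\pm\pi\sqrt{M+j}}$ in each period.

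If all lines in $\mathcal{S}_+$ were timelike, Eq. (\ref{pruefer}) would make $\vartheta$ strictly monotonic. So both $\mathcal{S}_+$ and $\mathcal{S}_-$ meet the closed arc of lines that are not timelike. As they are closed and disjoint, they leave a nonempty relatively open part of this arc uncovered, and that part contains a spacelike line. We boost it to the line $dK=0$, after which $K'$ never vanishes.

The angle $\vartheta$ can now cross a multiple of $\pi/2$ in only one direction. Being periodic, it never reaches such a value. Hence $z=\psi_2/\psi_1$ is finite and has a fixed sign. From Eq. (\ref{pruefer}),
\begin{equation}
	d\ln|z|=-dA-\frac12\left(z+\frac1z\right)dK,\qquad d\ln|\psi_1\psi_2|=\frac12\left(z-\frac1z\right)dK.
\end{equation}
The integrals of the left sides over a period are $0$ and $\pm2\pi\sqrt{M+j}$. Squaring and subtracting gives
\begin{equation}
	(\Delta A)^2-4\pi^2(M+j)=\oint z\,dK\oint\frac{dK}{z}\ge(\Delta K)^2.
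\end{equation}
The last step is the Cauchy--Schwarz inequality, which applies because $z$ and $K'$ have fixed signs. This proves Eq. (\ref{goal}).

\section{Proof of the Volume Identity}\label{VI}

We compute the flux of one vector field through the wall in two ways. Consider
\begin{equation}
	W=\sqrt{r^2-r_-^2}\;e^{r_+\phi-r_-t},
\end{equation}
which equals $\sqrt{1+r^2}\,e^{it}$ in AdS$_3$. In AdS$_3$ and for a non-extreme black hole, $W$ is a null linear combination of the standard embedding coordinates \cite{BHTZ}. Thus
\begin{equation}
	\nabla_\mu\nabla_\rho W=Wg_{\mu\rho},\qquad \nabla_\mu W\nabla^\mu W=W^2,\label{hess}
\end{equation}
and these equations extend to the extreme case by continuity.

\subsection{The flux as a volume}

Eq. (\ref{hess}) gives $\nabla^2\ln W=2$. The vector field $\nabla\ln W$ is invariant under translations of $t$ and $\phi$, and it is smooth in AdS$_3$. For a black hole, its flux through a surface of constant $r$ in the time interval $\pi$ is $2\pi^2(r^2-r_+^2)$, which vanishes at the horizon. We apply the divergence theorem to the quotient of the cavity by the isometries (\ref{shifts}). Since $\mathcal{J}<0$, the result is
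\begin{equation}
	2\mathcal{V}=-\int_0^U\!\!\int_0^V\mathcal{J}\,\frac{\partial_\nu W}{W}\,dv\,du.\label{flux}
\end{equation}

\subsection{The flux in terms of the charges}

The first equation in (\ref{hess}) says that $W$ is linear in the entries of $X$. The second says that its coefficient matrix has rank one. So $W=\psi_0X\chi_0$ for a constant row $\psi_0$ and a constant column $\chi_0$, which are real in the black hole case. On the wall, put $\psi(u)=\psi_0a(u)$ and $\chi(v)=b(v)^{-1}\chi_0$. Then $W=\psi\chi$, and Eq. (\ref{frame}) gives $\partial_\nu W=-\psi\Gamma_2\chi$. Using Eq. (\ref{ab}),
\begin{equation}
	\begin{aligned}
		\partial_u\partial_vW&=-\frac14\,\psi\left(K_+'\Gamma_0+A_+'\Gamma_1\right)\left(K_-'\Gamma_0+A_-'\Gamma_1\right)\chi\\
		&=\frac14\left(K_+'K_-'-A_+'A_-'\right)W+\mathcal{J}\,\partial_\nu W.
	\end{aligned}
\end{equation}
Inserting this in Eq. (\ref{flux}) and using Eq. (\ref{incr}), we obtain
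\begin{equation}
	2\mathcal{V}=\pi^2\left(\kappa^2+r_B^2-p^2\right)-\int_0^U\!\!\int_0^V\frac{\partial_u\partial_vW}{W}\,dv\,du.\label{almost}
\end{equation}

To evaluate the remaining integral, write
\begin{equation}
	W=\psi_1\chi_2\,(z_+-z_-),\qquad z_+(u)=\frac{\psi_2}{\psi_1},\qquad z_-(v)=-\frac{\chi_1}{\chi_2}.
\end{equation}
The function $W$ is an eigenfunction of $\partial_\phi\mp\partial_t$. So $\psi_0$ and $\chi_0$ are eigenvectors of the corresponding one-parameter subgroups, and $z_\pm$ are periodic. We claim that $\psi_1$ and $\chi_2$ can be taken nowhere zero, and that $\ln(z_+-z_-)$ is then periodic in both $u$ and $v$.
\begin{itemize}
	\item For a black hole, $W$ does not vanish, so the ranges of $z_+$ and $z_-$ are disjoint closed arcs of the real projective line. Some point lies on neither arc. We send it to infinity by $\psi\to\psi C$ and $\chi\to C^{-1}\chi$, with a constant matrix $C$, which does not change $W$. Then $z_\pm$ are finite and $z_+-z_-$ has a fixed sign.
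	\item In AdS$_3$ the two subgroups are elliptic, so $z_\pm$ are not real. The group acts transitively on each open half-plane, and $W$ has no zero anywhere on the group. Hence $z_+$ and $z_-$ lie in opposite half-planes, and $\mathrm{Im}(z_+-z_-)$ has a fixed sign.
\end{itemize}
This proves the claim. With $\mu_+=\ln\psi_1$ and $\mu_-=\ln\chi_2$, we have
\begin{equation}
	\frac{\partial_u\partial_vW}{W}=\mu_+'\mu_-'+\mu_+'\,\partial_v\ln(z_+-z_-)+\mu_-'\,\partial_u\ln(z_+-z_-).
\end{equation}
The last two terms integrate to zero over the cell. The increments of $\mu_+$ and $\mu_-$ equal those of $\ln W$ under the two shifts (\ref{shifts}), which are $\pi(r_++r_-)$ and $\pi(r_+-r_-)$. The integral in Eq. (\ref{almost}) is therefore $\pi^2(r_+^2-r_-^2)$, and Eq. (\ref{vol}) follows.

\end{document}
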